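# Sharp velocity thresholds for the transport of kinks and bubbles by a moving force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the damped Klein–Gordon equation with a double-well potential, driven by a travelling force $F(x-wt)$. The damping is arbitrary and the initial data may be large. We prove that the wave captures every kink when its velocity is below an explicit threshold, and fails to do so above it. This threshold depends only on the force far behind the wave. Capture is proved under a nondegeneracy condition that holds for monotone waves, for waves of small variation, and for a dense set of waveforms. Above a second threshold every kink is lost. For monotone waves the two thresholds coincide, and below them a unique locked kink attracts all kink-like solutions. We also find the exact range of subluminal velocities at which a force of given amplitude can carry a stable bubble in two or three dimensions.

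## I. Introduction

González, Marcano, Mello and Trujillo [1] asked when a travelling perturbation can carry a kink in the model

$$\phi_{tt}+\gamma\phi_t-\phi_{xx}+U'(\phi)=F(x-wt).\tag{1}$$

Their tools were an effective potential for the kink, particular exact solutions and simulations. They concluded that transport occurs for suitable waveforms and velocities, and that three-dimensional bubbles can be moved in the same way.

Related work treats the dragging of solitons and fronts [2,3], collective coordinates for driven kinks [4], and bubbles held by inhomogeneities [5,6]. It relies on reduced models, linear stability or numerics. There are rigorous theories for parabolic equations with a moving heterogeneity [7,8] and for the control of parabolic fronts [9].

For the damped wave equation, the closest results are those of Gallay and Joly [10] and Risler [11]. They prove global convergence to fronts for arbitrary damping. Their equations are translation invariant, which in Eq. (1) means a constant force. Comparison arguments are available only when $\gamma^2\ge4\sup U''$ [10]. We know of no global result for Eq. (1) with a nonconstant force.

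In this paper we prove such a result for every $\gamma>0$. Let $v(f)$ be the terminal velocity of a kink pushed to the right by a constant force $f<0$, and let $v(f)=0$ for $f\ge0$. For $v(F(+\infty))<w<1$ we show the following.

- Every kink-like solution relaxes, in the frame of the wave, to rigidly moving profiles.
- If $w<v(F(-\infty))$, every kink is captured, under a nondegeneracy condition.
- If $w>v(F(-\infty))$, some kinks are lost.
- If $w\ge v(\inf F)$, all kinks are lost.

We also show that $v(-A)$ is the exact speed limit for stable bubbles driven by forces of amplitude $A$.

Weighted energies, invasion points and relaxation behind a front are ideas taken from Refs. [10–12]. A moving force destroys the energy identity in every frame but its own. We recover the other frames by passing to limit solutions far from the wave, and we classify these limits by a rigidity lemma.

## II. Dynamics of solitons far from the wave

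The potential $U\in C^3$ is even, with $U(1)=U'(1)=0$ and $\liminf_{\phi\to\infty}U'(\phi)/\phi>0$. For some $\phi_*\in(0,1)$ we have $U''<0$ when $|\phi|<\phi_*$ and $U''>0$ when $|\phi|>\phi_*$. Put $A_*=-U'(\phi_*)$.

For $|f|<A_*$, the tilted potential $W_f=U-f\phi$ has two minima $a(f)<-\phi_*$ and $b(f)>\phi_*$, and a maximum $\theta(f)$ between them. If $f<0$, then $a(f)$ is the only global minimum. If $f\ge0$, then $b(f)$ is a global minimum.

We use the classical theory of bistable fronts [12]. For $f<0$ there is exactly one $c=c(f)$ for which

$$K''+cK'=W_f'(K),\qquad K(-\infty)=a(f),\quad K(+\infty)=b(f)\tag{2}$$

has a solution, and $K'>0$. The function $c(f)$ is positive, continuous and decreasing, and it tends to $0$ as $f\to0$. The terminal velocity is defined by

$$\frac{\gamma v(f)}{\sqrt{1-v(f)^2}}=c(f)\quad(f<0),\qquad v(f)=0\quad(f\ge0).\tag{3}$$

Define $P$ by $P(K)=K'$ on $(a,b)$ and $P=0$ elsewhere. Then $PP'+c(f)P=W_f'$ on $(a,b)$.

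The waveform $F$ is Lipschitz, with $\int|F'|<\infty$ and $\sup|F|<A_*$. We write

$$F_\pm=F(\pm\infty),\quad a_-=a(F_-),\quad\theta_-=\theta(F_-),\quad b_\pm=b(F_\pm),\quad y=x-wt,$$

and take $0<w<1$. The letters $C$ and $\kappa$ denote positive constants.

**Lemma 1.** *For data in $W^{2,\infty}\times W^{1,\infty}$, Eq. (1) has a unique global solution. Its norm in $W^{2,\infty}(\mathbb R\times[0,\infty))$ is bounded in terms of the norm of the data.*

*Proof.* Local existence and uniqueness follow from d'Alembert's formula. With $\chi=e^{-\epsilon|x-x_0|}$, let

$$\mathcal H=\int\chi\left(\tfrac12\phi_t^2+\tfrac12\phi_x^2+U+\tfrac\gamma2\phi\phi_t+\tfrac{\gamma^2}4\phi^2\right)dx.$$

Then

$$\dot{\mathcal H}=-\tfrac\gamma2\int\chi(\phi_t^2+\phi_x^2+\phi U')\,dx+\int(\chi F-\chi_x\phi_x)(\phi_t+\tfrac\gamma2\phi)\,dx.$$

Our hypotheses give $\phi U'\ge\kappa(U+\phi^2)-C$. For small $\epsilon$ it follows that $\dot{\mathcal H}\le-\kappa\mathcal H+C$, uniformly in $x_0$. Hence $\phi$ is bounded. The functions $q_\pm=\phi_t+\frac\gamma2\phi\pm\phi_x$ satisfy

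$$(\partial_t\mp\partial_x+\tfrac\gamma2)q_\pm=F-U'(\phi)+\tfrac{\gamma^2}4\phi.$$

Integration along characteristics bounds $q_\pm$, and then $\partial_xq_\pm$. Equation (1) bounds $\phi_{tt}$. ∎

By a *limit at* $(x_n,t_n)$, where $t_n\to\infty$, we mean a $C^1_{\rm loc}$ limit of a subsequence of $\phi(x_n+x,t_n+t)$. Such limits exist by Lemma 1. If $x_n-wt_n\to\pm\infty$, they solve Eq. (1) on $\mathbb R^2$ with the constant force $F_\pm$.

We next recall the energy identity of Ref. [10]. Let $0\le s<1$, and suppose that

$$\psi_{tt}+\gamma\psi_t-\psi_{xx}+\partial_\psi V(x-st,\psi)=0.$$

Put $\lambda_s=\gamma s/(1-s^2)$, $\rho=e^{\lambda_s(x-st)}$, $D=\partial_t+s\partial_x$, and

$$\mathcal E=\tfrac12(D\psi)^2+\tfrac12(1-s^2)\psi_x^2+V,\qquad\mathcal J=\psi_t\psi_x+s\left(\tfrac12\psi_t^2+\tfrac12\psi_x^2-V\right).$$

Multiplying the equation by $\rho D\psi$ gives

$$\partial_t(\rho\mathcal E)-\partial_x(\rho\mathcal J)=-\frac{\gamma}{1-s^2}\,\rho\,(D\psi)^2.\tag{4}$$

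The weight $\rho$ grows to the right, so we need a decay estimate there.

**Lemma 2.** *Given $m>0$, there are $\eta,\nu>0$ with the following property for all $s\in[0,w]$. Suppose that $\psi\in W^{2,\infty}$ solves $\psi_{tt}+\gamma\psi_t-\psi_{xx}+Q\psi=0$ in the region $x\ge st$, $t_0\le t\le t_1$, and that $|Q-m^2|\le\eta$. Then in this region*

$$\psi^2+\psi_t^2+\psi_x^2\le C\varpi,\qquad\varpi=e^{-(\lambda_s+\nu)(x-st)}+e^{-\nu(t-t_0)},\tag{5}$$

*with $C$ independent of $t_0$ and $t_1$ for a given bound on $\|\psi\|_{W^{2,\infty}}$.*

*Proof.* The retarded Green function $G$ of $\partial_t^2+\gamma\partial_t-\partial_x^2+m^2$ is supported in $|x|\le t$. Its Bessel representation gives

$$|G|\le\tfrac12e^{-\gamma t/2+\omega\sqrt{t^2-x^2}},\qquad\omega=\sqrt{(\gamma^2/4-m^2)_+}<\gamma/2.$$

By the Cauchy–Schwarz inequality,

$$|G|\,e^{\mu(x-st)}\le\tfrac12\exp\left[-t\left(\tfrac\gamma2+\mu s-\sqrt{\omega^2+\mu^2}\right)\right].$$

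Since $(\gamma/2+\lambda_ss)^2=\gamma^2/4+\lambda_s^2$, the decay rate on the right is positive at $\mu=\lambda_s$, uniformly in $s\in[0,w]$. It remains so at $\mu=\lambda_s+\nu$ for small $\nu<\gamma/2-\omega$. Therefore $|G|*\varpi\le C_0\varpi$ and $|G|*1\le C_0$. Take $\eta=1/(2C_0)$.

Multiply $\psi$ by cutoffs in $x-st$ and $t-t_0$ that rise from $0$ to $1$ on $[0,1]$. The product satisfies $\tilde\psi=G*[(m^2-Q)\tilde\psi+h]$ with $|h|\le C\varpi$. Iterating this identity, and using that $\tilde\psi$ is bounded, gives $|\psi|\le C\varpi$. Interpolation with the bounded second derivatives gives (5). ∎

Fix $\delta>0$ so small that $|U''(\xi)-U''(p)|\le\eta$ and $U''(\xi)>0$ whenever $|\xi-p|\le\delta$. Here $p$ is any of $a_-,b_-,b_+$, and $\eta$ corresponds to $m^2=U''(p)$. We also require $b(\inf F)-\delta>\phi_*$.

In the next lemma, either $(f,p)=(F_\pm,b_\pm)$ and $v_p=v(f)$, or $(f,p)=(F_-,a_-)$ with $F_-<0$ and $v_p=0$.

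**Lemma 3 (rigidity).** *Let $0<s\le w$. Let $\phi\in W^{2,\infty}$ solve Eq. (1) with the constant force $f$, and suppose that $|\phi-p|\le\delta$ for $x\ge st$. Then $\phi\equiv p$ in each of two cases:*

*(i) the hypotheses hold for $t\le0$, and $s>v_p$;*

*(ii) the hypotheses hold for all $t\in\mathbb R$, and $s\ne v_p$.*

*Proof.* First let $\phi=u(x-st)$ be nonconstant, with $u(+\infty)=p$. The quantity $\frac12(1-s^2)u'^2-W_f(u)$ has derivative $-\gamma su'^2$. Hence $u(-\infty)$ is a critical point at which $W_f$ is lower than at $p$. This forces $f<0$ and $p=b(f)$, and then $s=v(f)$ by Eq. (2). So the lemma holds for travelling waves tending to $p$.

In general, letting $t_0\to-\infty$ in Lemma 2 gives

$$(\phi-p)^2+\phi_t^2+\phi_x^2\le Ce^{-(\lambda_s+\nu)(x-st)}.$$

Apply Eq. (4) to $\psi=\phi-p$, with $V=W_f(\phi)-W_f(p)$. The energy $E(t)=\int\rho\mathcal E\,dx$ is bounded and nonincreasing, so the total dissipation is finite. Every limit of $\phi(x+st_n,t+t_n)$ with $|t_n|\to\infty$ is therefore a travelling wave tending to $p$, and hence equals $p$. Dominated convergence gives $E(-\infty)=0$, and in case (ii) also $E(+\infty)=0$.

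In case (i) we claim that $E\ge0$. This is clear if $p$ is a global minimum. Otherwise we use a positivity property known from the variational theory of fronts [13]. Put $z=(x-st)/\sqrt{1-s^2}$, $c=\gamma s/\sqrt{1-s^2}>c(f)$, and $\Phi(\xi)=\int_\xi^pP\ge0$. Then $\rho=e^{cz}$ and $V\ge\frac12P(\phi)^2-c(f)\Phi(\phi)$. Integrating by parts,

$$\int e^{cz}\left(\tfrac12\phi_z^2+V\right)dz\ge\int e^{cz}\left(\phi_zP-c(f)\Phi\right)dz=(c-c(f))\int e^{cz}\Phi\,dz\ge0.$$

In both cases, then, $E\equiv0$. So $D\phi=0$, and $\phi$ is a travelling wave tending to $p$. Hence $\phi\equiv p$. ∎

## III. Capture and loss of solitons by the wave

A *locked profile* is a bounded solution of

$$(1-w^2)u''+\gamma wu'=U'(u)-F(y),\qquad u(+\infty)=b_+.\tag{6}$$

It is a *locked kink* if $u(-\infty)=a_-$.

By the maximum principle, bounded solutions of this differential equation take values in $[a(\inf F),b(\sup F)]$. Also, at most one of them satisfies $\inf u>\phi_*$. The constant barriers $b(\inf F)$ and $b(\sup F)$ show that there is one. We call it the *empty state* $u_0$. Taking limits of its translates shows that $u_0(\pm\infty)=b_\pm$.

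For any locked profile, $H=\frac12(1-w^2)u'^2-W_{F(y)}(u)$ is bounded and satisfies

$$H'=-\gamma wu'^2+F'u.\tag{7}$$

Hence $u'\in L^2$, and $u(-\infty)$ exists and is one of $a_-,\theta_-,b_-$. Our nondegeneracy condition is:

**(N)** No locked profile has $u(-\infty)=\theta_-$.

Sufficient conditions for (N) are given in Sec. IV.

We call a solution *kink-like* if its data satisfy two conditions. They lie in $W^{2,\infty}\times W^{1,\infty}$. As $x\to-\infty$ and $x\to+\infty$, they have limits in the basins of $(a_-,0)$ and $(b_+,0)$ for the respective oscillators $\ddot p+\gamma\dot p+U'(p)=F_\mp$.

No rate of convergence is required, and the data are otherwise arbitrary. When $F_-\le0\le F_+$, the unperturbed kink at rest, which is the initial state of Ref. [1], is kink-like.

A solution is *captured* if $\phi(\cdot+wt,t)$ approaches a compact set of locked kinks in the uniform norm on $\mathbb R$. It is *lost* if $\phi(\cdot+wt,t)\to u_0$ uniformly on every half-line $y\ge-R$.

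**Theorem 1.** *Let $\gamma>0$ and $v(F_+)<w<1$.*

*(a) For every kink-like solution, $\phi(\cdot+wt,t)$ approaches the set of locked profiles, uniformly on every half-line $y\ge-R$.*

*(b) If $w<v(F_-)$ and (N) holds, every kink-like solution is captured.*

*(c) If $w>v(F_-)$, some kink-like solutions are lost.*

*(d) If $w\ge v(\inf F)$, every kink-like solution is lost.*

If $F_+\ge0$, the theorem covers all $0<w<1$. Parts (a) and (d) use only the condition on the data at $+\infty$, so they also apply to kink–antikink bubbles.

**Proof of (a).** By compactness and uniqueness, $\phi(x,t)$ tends to the oscillator solutions as $x\to\pm\infty$, locally uniformly in $t$. After a shift of the origin along the wave, these solutions stay within $\delta/2$ of $a_-$ and $b_+$ for all $t\ge0$.

The function $X(t)=\sup\{y:|\phi(y+wt,t)-b_+|\ge\delta\}$ is then upper semicontinuous and locally bounded above. Suppose that it is unbounded above, and let $t_n$ maximize it on $[0,n]$. A limit at $(wt_n+X(t_n),t_n)$ has force $F_+$. It satisfies $|\phi-b_+|\le\delta$ for $x\ge wt$, $t\le0$, with equality at the origin. This contradicts Lemma 3(i).

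So Lemma 2 applies to $\psi=\phi-u_0(y)$ for large $y$. With $\lambda=\lambda_w$ we obtain

$$\psi^2+\psi_t^2+\psi_x^2\le C\left(e^{-(\lambda+\nu)y}+e^{-\nu t}\right).\tag{8}$$

Use Eq. (4) with $s=w$ and

$$V(y,\psi)=U(u_0+\psi)-U(u_0)-U'(u_0)\psi.\tag{9}$$

Integrate over $y\le\epsilon t$, where $0<\lambda\epsilon<\nu$. By (8), the energy in this region is bounded and the boundary flux is integrable in time. Hence

$$\int_0^\infty\!\!\int_{y\le\epsilon t}\rho\,(D\phi)^2\,dx\,dt<\infty.$$

Every limit at $(wt_n,t_n)$ thus has the form $u(x-wt)$. By (8), $u$ is a locked profile and the convergence is uniform on half-lines. ∎

Let $\Omega$ be the set of these limit profiles. It is the $\omega$-limit set of a continuous precompact curve, so it is compact and connected in $C^1_{\rm loc}$.

**Proof of (b).** Here $F_-<0$. We proceed in five steps.

*Step 1: the phase behind the wave.* Let $u_n\to u$ in $\Omega$, and let $p=u(-\infty)$. By (N), $p$ is $a_-$ or $b_-$. We claim that $u_n\to u$ uniformly on $y\le0$.

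Otherwise, along a subsequence, there are $\delta'\in(0,\delta]$, $R>0$ and $y_n\to-\infty$ such that $|u_n-p|\le\delta'$ on $[y_n,-R]$, with equality at $y_n$. A limit of $u_n(y_n+\cdot)$ is then a wave of speed $w$ that contradicts Lemma 3(ii).

So $\Omega$ is compact and connected in the uniform norm. All its elements therefore have the same limit $p$ at $-\infty$, and they attain it uniformly. Fix $R$ such that $|u-p|\le\delta/2$ for $y\le-R$ and all $u\in\Omega$.

*Step 2: nothing follows the wave at a positive speed.* Define

$$\bar x(t)=\sup\{x\le wt-R:\ |\phi(x,t)-p|\ge\delta\},$$

with $\sup\emptyset=-\infty$. This function is upper semicontinuous, and $\bar x(t)-wt\to-\infty$ by part (a). We claim that $\sigma=\limsup_{t\to\infty}\bar x(t)/t\le0$.

Suppose that $0<\sigma\le w$, and put $g(t)=\bar x(t)-\sigma t$. We select times by the device behind Ekeland's principle [14]. Given $\epsilon>0$, choose $T\ge1/\epsilon$ with $g(T)\ge-\epsilon T/4$ and $\sup_{[0,T]}g\le\epsilon T/8$. Let $t_\epsilon$ maximize $g(t)-\epsilon|t-T|$ over $t\ge0$. Then $t_\epsilon\ge T/2$, and the triangle inequality gives

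$$\bar x(t_\epsilon+t)\le\bar x(t_\epsilon)+\sigma t+\epsilon|t|\qquad(t\ge-t_\epsilon).$$

Take a limit at $(\bar x(t_\epsilon),t_\epsilon)$ as $\epsilon\to0$. It has force $F_-$. It satisfies $|\phi-p|\le\delta$ for $x\ge\sigma t$ and all $t$, with equality at the origin. Since $0<\sigma\le w<v(F_-)$, this contradicts Lemma 3(ii).

*Step 3: nothing escapes to the left.* Define

$$\underline x(t)=\inf\{x:\ |\phi(x,t)-a_-|\ge\delta\}.$$

This function is finite, lower semicontinuous and locally bounded below. For every $\epsilon\in(0,w]$, the function $\underline x(t)+\epsilon t$ is bounded below. If it were not, let $t_n$ minimize it on $[0,n]$. A limit at $(\underline x(t_n),t_n)$, reflected in $x$, would contradict Lemma 3(i) for the well $a_-$ and $s=\epsilon$.

Consider the closed set $\mathcal T=\{t\ge0:\underline x(t)\le wt-R\}$. For $t\in\mathcal T$ we have $\underline x(t)\le\bar x(t)$, whichever value $p$ takes. Therefore

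$$\underline x(t)=o(t)\qquad\text{as }t\to\infty\text{ in }\mathcal T.\tag{10}$$

*Step 4: little energy is dissipated at low speeds.* For $0<\epsilon<w$, put $\chi=\exp[-\epsilon(|x|-\epsilon t)_+]$ and

$$\mathcal G(t)=\int\chi\left(\tfrac12\phi_t^2+\tfrac12\phi_x^2+U-F\phi\right)dx.$$

We have $\int|\chi_t|\,dx=\int\chi_x^2/\chi\,dx=2\epsilon$. Equation (1), Lemma 1 and Young's inequality give

$$\dot{\mathcal G}\le-\frac\gamma2\int\chi\phi_t^2\,dx+C\epsilon+C\int\chi\,|F'(x-wt)|\,dx,$$

with $C$ independent of $\epsilon$. The last integral tends to zero, because $F'\in L^1$ and $\epsilon<w$. Also $|\mathcal G(t)|\le C(\epsilon t+1/\epsilon)$. Hence

$$\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_{|x|\le\epsilon t}\phi_t^2\,dx\,dt\le C\epsilon.\tag{11}$$

*Step 5: the set $\mathcal T$ is bounded.* Suppose that it is not. If it has arbitrarily long gaps, choose $t_n\in\mathcal T$ with $[t_n-n,t_n)\cap\mathcal T=\emptyset$. By (10), a limit at $(\underline x(t_n),t_n)$ has force $F_-$. It stays within $\delta$ of $a_-$ for all $x$ and all $t\le0$, with equality at the origin. Lemma 3(i) excludes this. So the gaps have bounded length.

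Next we claim that there are $L,\kappa>0$ such that, for all large $t\in\mathcal T$,

$$\int_{t-L}^{t+L}\!\int_{\underline x(t)-L}^{\underline x(t)+L}\phi_t^2\ge\kappa.\tag{12}$$

Otherwise some limit is a bounded stationary solution $u(x)$ with force $F_-$, satisfying $|u-a_-|\le\delta$ for $x\le0$ with equality at $0$. Such a solution tends to $a_-$ at $-\infty$, so

$$\tfrac12u'^2=W_{F_-}(u)-W_{F_-}(a_-).$$

Since $a_-$ is the only global minimum, $u$ is monotone and unbounded. This contradiction proves (12).

The bounded gaps, (10) and (12) bound the left side of (11) from below by a positive constant independent of $\epsilon$. This is impossible for small $\epsilon$.

Thus, for large $t$, we have $|\phi-a_-|<\delta$ on all of $y\le-R$. In particular $p=a_-$. By Lemma 3, every limit with $x_n-wt_n\to-\infty$ equals $a_-$. Together with part (a) and Step 1, this gives uniform convergence to $\Omega$ on $\mathbb R$. ∎

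**Proof of (c).** Choose data $(u_0,-wu_0')$ for $x\ge-2n$ and $(a_-,0)$ for $x\le-2n-1$, with norms bounded independently of $n$. Then $\psi=\phi-u_0(y)$ vanishes for $x\ge t-2n$. With the potential (9), the energy $E=\int\rho\mathcal E\,dx$ is nonincreasing, and $E(0)\le Ce^{-2\lambda n}$.

We claim that, for large $n$, $|\psi|<\delta/2$ on $y\ge-n$ at all times. Otherwise let $t_n$ be the first time at which $|\psi|=\delta/2$ at a point $y_n\ge-n$. The finite propagation speed gives $t_n\to\infty$.

On $y\ge-n$ we have $V\ge\kappa\psi^2$ at this time. Since $\psi$ is uniformly Lipschitz,

$$Ce^{-2\lambda n}\ge E(t_n)\ge\kappa e^{\lambda y_n}-Ce^{-\lambda n}.$$

Thus $y_n\to-\infty$. The bounds of Lemma 1 are uniform in $n$, so we can take a limit of these solutions at $(wt_n+y_n,t_n)$. It contradicts Lemma 3(i) for $p=b_-$ and $s=w$. This proves the claim.

It remains to show that, for large $n$, a locked profile within $\delta/2$ of $u_0$ on $y\ge-n$ equals $u_0$. Any other such profile has a last point $y_n\le-n$ at which its distance from $u_0$ is $\delta/2$, by the uniqueness of $u_0$. A limit of translates by $y_n$ again contradicts Lemma 3. Part (a) now shows that the solution is lost. ∎

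**Proof of (d).** We can choose $f\in(-A_*,0)$ with $f\le\inf F$, $f<F_+$ and $v(f)\le w$. If $\inf F<\min(0,F_+)$, take $f=\inf F$. Otherwise $v(\inf F)=v(F_+)<w$, and we take $f$ slightly below $\min(0,\inf F)$.

In the variables

$$z=\frac{y}{\sqrt{1-w^2}},\qquad c=\frac{\gamma w}{\sqrt{1-w^2}},\tag{13}$$

a locked profile satisfies $u''+cu'\le W_f'(u)$, with $c\ge c(f)$. Suppose that $u$ takes the value $b(f)$, and let $z_1$ be the last point where it does. Hopf's lemma gives $u'(z_1)>0$.

To the left of $z_1$, and as long as $u'>0$, write $u'=S(u)$. Then

$$\tfrac12\frac d{du}(S^2-P^2)\le-c(f)(S-P).$$

This also holds for $u<a(f)$, where $P=0$ and $W_f'<0$. So $S^2-P^2$, which is positive at $b(f)$, increases as $u$ decreases. Hence $u'\ge u'(z_1)$ on $(-\infty,z_1]$, and $u$ is unbounded, a contradiction.

Therefore $u>b(f)$, and so $u=u_0$. Part (a) completes the proof. ∎

## IV. Monotone waves and other waveforms

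The wave that Ref. [1] takes as its model of controlled transport is a ramp. For ramps we obtain a dichotomy with no extra hypothesis.

**Theorem 2.** *Let $F$ be nondecreasing, and let $v(F_+)<w<1$. If $w<v(F_-)$, there is exactly one locked kink $k$. It is increasing, and every kink-like solution satisfies*

$$\sup_x|\phi(x,t)-k(x-wt)|\to0.$$

*If $w\ge v(F_-)$, every kink-like solution is lost.*

*Proof.* The last assertion is Theorem 1(d). Let $w<v(F_-)$, so that $F$ is not constant, and use the variables (13).

We first show that every locked profile $u$ is increasing. The strong maximum principle gives $u<b_+$. The derivative $q=u'$ satisfies

$$q''+cq'-U''(u)q=-F'\le0.\tag{14}$$

It is positive at arbitrarily distant points on the right, where $U''(u)>0$, and it tends to zero. By the maximum principle it is positive near $+\infty$.

Suppose that $q$ has a last zero $z_0$. Hopf's lemma gives $u''(z_0)>0$. Let $z_\pm(\xi)$ be the points at level $\xi$ on the monotone branches to the right and left of $z_0$, and put $S_\pm=|u'(z_\pm)|$. Then

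$$\tfrac12\frac d{d\xi}(S_-^2-S_+^2)=F(z_+)-F(z_-)+c(S_-+S_+)>0.$$

The slope of the left branch therefore stays away from zero, and that branch reaches $b_+$. This is impossible, so $q>0$.

If $u(-\infty)=\theta_-$, then (14) gives $(e^{cz}q')'<0$ near $-\infty$. As $e^{cz}q'\to0$ there, we get $q'<0$, which is incompatible with $q>0$ and $q(-\infty)=0$. So (N) holds, and Theorem 1(b) gives existence and capture.

Uniqueness follows by the sliding method [15]. We prove a statement that is also needed in Sec. V:

**(S)** If $u_1$ is a supersolution and $u_2$ a subsolution, both strictly increasing from $a_-$ to $b_+$, then $u_1\ge u_2$.

For $h\ge0$, the translate $u_1(\cdot+h)$ is a supersolution. Choose $L$ such that $u_1,u_2>\phi_*$ on $z\ge L$ and $u_1,u_2<-\phi_*$ on $z\le-L$. If $u_1(\cdot+h)\ge u_2$ on $[-L,L]$, the inequality holds everywhere, since $U''>0$ excludes a negative minimum of the difference outside.

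The inequality holds for large $h$. If the least such $h\ge0$ were positive, the graphs would touch, and by the strong maximum principle they would coincide. This would give $F(z+h)\equiv F(z)$, which is impossible. Thus (S) holds, and uniqueness follows. ∎

Condition (N) also holds in two other situations.

**Proposition.** *(i) Condition (N) holds if*

$$2\,b(\sup|F|)\int|F'|<W_{F_-}(\theta_-)-W_{F_-}(b_-).$$

*(ii) For fixed $w$, any waveform satisfies (N) after a modification on $[0,1]$ that is arbitrarily small in $W^{1,\infty}$.*

*Proof.* (i) By (7), the derivative of $H+W_F(b(F))$ is at most $F'\cdot(u-b(F))$. For a profile joining $\theta_-$ to $b_+$, its total increment is $W_{F_-}(\theta_-)-W_{F_-}(b_-)$. Since $|u|\le b(\sup|F|)$, the hypothesis excludes this.

(ii) At most one solution of the differential equation in (6) tends to $\theta_-$ at $-\infty$. Indeed, near $-\infty$ the difference of two such solutions solves a small perturbation of a damped harmonic oscillator. It therefore has a decreasing positive definite quadratic form, which vanishes at $-\infty$.

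The solutions that stay within $\delta$ of $b_+$ on $[n,\infty)$ are determined by their value at $n$, by the maximum principle. Hence the Cauchy data of solutions tending to $b_+$ form a null set.

If $u$ violates (N), choose a solution $\hat u$ that is close to $u$ on $[0,1]$ and does not tend to $b_+$. Let $\chi$ be a smooth cutoff rising from $0$ to $1$ inside $[0,1]$. Then $u+\chi(\hat u-u)$ solves the differential equation for a slightly modified force. It is the only solution issuing from $\theta_-$, and it does not tend to $b_+$. ∎

We now turn to examples in the $\phi^4$ model, where $U=\frac18(\phi^2-1)^2$ and $A_*=1/(3\sqrt3)$. Substituting $K'=\frac12(K-a)(b-K)$ in Eq. (2), and using $a+\theta+b=0$, gives $c=\frac32\theta$. Thus, for $0<A<A_*$,

$$v(-A)=\frac{3\theta}{\sqrt{4\gamma^2+9\theta^2}},\qquad\theta-\theta^3=2A,\quad0<\theta<1/\sqrt3.\tag{15}$$

Equation (10) of Ref. [1] has $\theta/2$ where this calculation gives $3\theta/2$.

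For the ramp $F=A\tanh(By)$ with $B>0$, the particle picture in Sec. III of Ref. [1] places no limit on the velocity. Theorem 2 shows that a wave with $0<w<1$ carries the kink if and only if $w<v(-A)$. The threshold does not depend on $B$ or on the kink-like initial state.

For the pushing wave $F=-A\tanh(By)$, Theorem 1(d) shows that every kink is lost when $w>v(-A)$.

For a localized wave, $F_\pm=0$, so capture of all kinks is impossible. Part (a) then reduces the possibility of transport to the ordinary differential equation (6). The exact solution of Ref. [1] for a $\mathrm{sech}^2$ wall shows that locked kinks do occur between the thresholds of parts (c) and (d).

## V. Bubbles in two and three dimensions

Let $d=2$ or $3$, and assume also that $|U'''(\phi)|\le C(1+|\phi|)$, as in the $\phi^4$ model. Consider

$$\phi_{tt}+\gamma\phi_t-\Delta\phi+U'(\phi)=F(\mathbf x-wt\,\mathbf e_1),\qquad0\le w<1.\tag{16}$$

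Put $z_1=(x_1-wt)/\sqrt{1-w^2}$ and $z_j=x_j$ for $j>1$, and regard $F$ as a function of $z$. With $c$ as in (13), locked states satisfy

$$\mathcal N[u]:=\Delta u+c\,\partial_1u-U'(u)+F=0.\tag{17}$$

Fix $0<A<A_*$. A force is *admissible* if it is Lipschitz, $|F|\le A$, and it has a limit $F_\infty>-A$ at infinity. A *bubble* is a bounded solution of (17) that tends to $b(F_\infty)$ and is negative somewhere.

**Theorem 3.** *If $w\ge v(-A)$, no admissible force carries a bubble. If $w<v(-A)$, some admissible force carries a bubble that is exponentially asymptotically stable for Eq. (16) in $H^1\times L^2$. Its negative region can be made to contain an arbitrarily large ball.*

*Proof. Nonexistence.* Let $K$ be the front (2) for $f=-A$. Since $c\ge c(-A)$, each $K(z_1-h)$ is a subsolution of (17). A bubble satisfies $u>a(-A)$ by the maximum principle, and $u>b(-A)>K$ outside a ball. Hence $K(z_1-h)<u$ for large $h$.

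As $h$ decreases, a first contact would occur in the ball, and the strong maximum principle excludes it. Letting $h\to-\infty$ gives $u\ge b(-A)>0$, a contradiction.

*Construction.* Choose $A'<A$ and $c'$ with $c<c'<c(-A')$. Let $F_0$ be smooth, odd and nondecreasing, and equal to $A'$ on $[1,\infty)$. Theorem 2 provides an increasing solution of

$$k''+c'k'=U'(k)-F_0$$

from $a(-A')$ to $b(A')$. Near $-\infty$ we have $(e^{c'\xi}k'')'=e^{c'\xi}U''(k)k'>0$, so $k''>0$ there. The function $\underline k(\xi)=-k(-\xi)$ solves the same equation with $-c'$ in place of $c'$. It is thus a subsolution of the equation for $k$, and $\underline k\le k$ by (S).

Take a smooth convex radial function $\zeta$ that equals $|z|$ for $|z|\ge L$. Then $\zeta\ge|z|$ and $|\nabla\zeta|\le1$. By scaling, we may choose $L$ so large that $\Delta\zeta<c'-c$. Put

$$F=F_0(\zeta-R),\qquad\bar u=k(\zeta-R),\qquad\underline u=\max_{n=\pm\mathbf e_j}\underline k(n\cdot z-R).$$

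For large $R$ we have $k''(\zeta-R)>0$ on $|z|\le L$, and so

$$\mathcal N[\bar u]=(|\nabla\zeta|^2-1)k''+(\Delta\zeta+c\,\partial_1\zeta-c')k'<0.$$

Each function in the maximum is a subsolution, because

$$\mathcal N[\underline k(n\cdot z-R)]=(c'+cn_1)\underline k'+F-F_0(n\cdot z-R)\ge0.$$

Moreover $\underline u\le\bar u$, and both tend to $b(A')$ at infinity. Monotone iteration from $\bar u$ [16] gives a solution with $\underline u\le u<\bar u$, which dominates every bounded subsolution below $\bar u$. It is a bubble, and it is negative for $|z|\le R-C$.

*Strict linear stability.* Suppose that $-\Delta-c\,\partial_1+U''(u)$ had a negative principal Dirichlet eigenvalue on some ball. Adding to $u$ a small positive multiple of the eigenfunction, extended by zero, would give a larger subsolution below $\bar u$. This is impossible. Conjugating by $e^{cz_1/2}$, we obtain

$$\mathcal L=-\Delta+c^2/4+U''(u)\ge0.$$

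The function $U''(u)$ is not constant, so $U'''(u)\ne0$ on some small ball. Add to $u$ a small smooth bump supported there, with the sign of $U'''(u)$, and redefine $F$ by Eq. (17). This is an inverse construction of the kind used in Ref. [1]. Since $A'<A$, the new force is admissible.

The potential in $\mathcal L$ has now increased, strictly on an open set. The essential spectrum is positive. A zero eigenvalue would have a positive eigenfunction, on which the old quadratic form would be negative. Hence the new operator satisfies $\mathcal L\ge\kappa>0$.

*Nonlinear stability.* Let $Q=U''(u)$, and consider

$$\psi_{tt}+\gamma\psi_t-\Delta\psi+Q\psi=h.\tag{18}$$

Take $\rho=e^{\lambda(x_1-wt)}$ and $D=\partial_t+w\partial_{x_1}$, with $\lambda=\lambda_w$. Write $\nabla_\perp$ for the transverse gradient. The bound $\mathcal L\ge\kappa$ implies

$$\mathcal Q(\psi):=\int\rho\left[(1-w^2)\psi_{x_1}^2+|\nabla_\perp\psi|^2+Q\psi^2\right]\ge\kappa\int\rho\,(|\nabla\psi|^2+\psi^2).$$

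For $E=\frac12\int\rho(D\psi)^2+\frac12\mathcal Q(\psi)$, multiplication of (18) by $\rho D\psi$ and by $\rho\psi$ gives

$$\dot E=-\frac\gamma{1-w^2}\int\rho(D\psi)^2+\int\rho hD\psi,$$

$$\frac d{dt}\int\rho\psi D\psi=-\mathcal Q(\psi)+\int\rho h\psi+\int\rho\left[D\psi-2w\psi_{x_1}-(\gamma+2w\lambda)\psi\right]D\psi.$$

For small $\epsilon$, the functional $\tilde E=E+\epsilon\int\rho\psi D\psi$ is therefore equivalent to $E$, and

$$\frac{d\tilde E}{dt}\le-\kappa\tilde E+C\int\rho h^2.\tag{19}$$

To remove the weight, write $Q=Q_0+Q_1$. Here $Q_1$ has compact support in $z$, and $Q_0$ is uniformly close to the positive constant $Q(\infty)$. The equation with potential $Q_0$ is a small perturbation of the constant-coefficient damped Klein–Gordon equation. Its solutions decay exponentially in $H^1\times L^2$.

Let $\psi$ solve (18) with $h=0$, and let $\psi_0$ solve the $Q_0$ equation with the same data. Then $\psi-\psi_0$ solves (18) with zero data and source $-Q_1\psi_0$. This source has compact support in $z$ and decays exponentially. By (19), $Q_1\psi$ decays exponentially in $L^2$.

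Since $\psi$ solves the $Q_0$ equation with source $-Q_1\psi$, it decays exponentially in $H^1\times L^2$, with constants independent of the data. The linear equation is autonomous in the wave frame.

Finally, for $d\le3$, the nonlinear remainder in Eq. (16) is locally Lipschitz from $H^1$ to $L^2$. It is bounded by $C(\|\psi\|_{H^1}^2+\|\psi\|_{H^1}^3)$. Duhamel's formula gives exponential decay of all small perturbations. ∎

## VI. Conclusions

We have obtained sharp conditions for controlled transport in the full field equation, at any positive damping. Under condition (N), the capture of all kinks is decided by the force far behind the wave. The minimum of the force gives a velocity beyond which no kink is kept. For ramps the two thresholds agree, and the transported kink is unique and globally attracting.

The terminal velocity of a planar kink is also the exact speed limit for stable bubbles in two and three dimensions. For the $\phi^4$ model it is given by Eq. (15).

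The theorems do not cover periodic waveforms, the sine-Gordon potential, velocities $w\ge1$, or the range $w\le v(F_+)$ for kinks. We do not know whether (N) can be removed from Theorem 1(b). Between the two thresholds, the existence of a locked kink depends on the shape of the wave and must be decided from Eq. (6).
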